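# Irreducible massive spinning particles and the geometry of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every mass $M>0$ and spin $s>0$ we construct a Poincaré- and reparametrization-invariant action for a timelike curve in four-dimensional Minkowski space whose reduced phase space is the single coadjoint orbit with these labels. The action contains no internal variables, and no mass-shell condition is added to it. For integer or half-integer $s$ its quantization gives one irreducible representation. We also prove that no action on null curves, of any order, has this property if it is regular at a null helix. Null models with the smallest possible number of degrees of freedom obey $M=m+\alpha^2/s$, and we give an explicit Lagrangian for each such spectrum.

## 1. Introduction

Can the spin of an elementary particle be carried by the shape of its worldline alone? For massless particles the answer has long been known. The integrated curvature of the path describes one irreducible representation of the Poincaré group [2,3,4].

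For massive particles, Nersessian and Ramos [1] showed that the pseudo-arclength of a null curve describes spin $s=\alpha^2/M$. Their phase space is ten-dimensional, however, and $p^2$ takes all real values on it. An irreducible representation appears only after the constraint $p^2=M^2$ is imposed from outside. Later work on null Lagrangians [5,6,7] has not removed this step. The known irreducible actions, such as that of [8], use internal coordinates.

The closest results are those of Kaparulin and Lyakhovich [9], who point out that all known higher-derivative models of massive particles are reducible. They show that the gauge-equivalent paths of an irreducible particle fill a cylinder, and they describe these paths by differential equations for the position alone. The equations were obtained in four dimensions in [10], and they are non-Lagrangian as they stand. The action found in three dimensions in [11] needs an auxiliary vector.

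Our aim is to supply the missing action and to determine how far null curves can go.

Let $G$ be the connected Poincaré group. By a *geometrical action* we mean $S=\int L$, where the one-form $L$ depends smoothly on finitely many derivatives of the curve and is invariant under $G$ and orientation-preserving reparametrizations. It is defined on an invariant open set $\mathcal U$ of jets, and only curves with jets in $\mathcal U$ are admitted. We call it *irreducible* if:

1. the Noether charges of its extremals fill exactly one coadjoint orbit $\mathcal O_{M,s}$;
2. every Jacobi field (solution of the linearized equations) that leaves the charges unchanged is pure gauge, meaning that on each compact interval it agrees with a compactly supported Jacobi field.

We prove three statements.

**A.** *Given $M,s>0$ and any timelike circular helix, there is a real-analytic irreducible geometrical action on timelike curves whose domain contains that helix. Its reduced phase space is $\mathcal O_{M,s}$ with the Kirillov form.*

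**B.** *Every null circular helix in the domain of a geometrical action on null curves is an extremal. If its mass and spin are nonzero, its Jacobi fields modulo reparametrizations form a space of finite dimension at least ten, and the action is not irreducible. If this dimension is ten for an interval of helices, then $M=m+\alpha^2/s$ with constants $m$ and $\alpha\neq0$.*

**C.** *Every such relation is realized, where $M>0$, by an explicit geometrical action on null curves whose only extremals are null helices.*

In B and C the spin carries a sign, which records the sense of rotation. The spectrum of [1] is the case $m=0$.

The Lagrangians in A and C are of high order, and their domains are neighbourhoods of helices. We make no claim about extremals of their continuations beyond these domains. It is not the choice of domain that fixes the mass in A: by B, no open domain does so for the pseudo-arclength.

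The idea behind A is to attach an osculating cylinder to each point of the curve and pull back Souriau's one-form [12]. In general, an action built from a symplectic structure in this way has equations weaker than the intended ones [13]. To prevent this, each displacement normal to the cylinder must Poisson-commute with its own velocity. This is the self-duality familiar from scalar variational equations [14]. The radial and axial displacements fail the condition, but we can repair both by an invertible differential substitution that mixes them.

Two algebraic ideas are borrowed. The mixing follows the pattern of Whitehead's lemma [15], and the lemma in Section 3 is a simple case of Levi's lemma from differential algebra [16]. All that we need of them is proved below.

## 2. Cylinders in $\mathbb M^4$

The signature is $(+,-,-,-)$. We identify $G$ with the set of oriented, time-oriented orthonormal frames $g=(y;u_0,u_1,u_2,u_3)$ and put

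$$\Theta=M\,u_0\cdot dy-s\,u_2\cdot du_1 .\tag{1}$$

Translating $y$ by $t\,u_0$ and rotating $(u_1,u_2)$ through $\vartheta$ adds $M\,dt+s\,d\vartheta$ to $\Theta$. The quotient of $G$ by these two motions is the orbit $\mathcal O=\mathcal O_{M,s}$, and $\Omega=d\Theta$ is its Kirillov form [12].

A point $c\in\mathcal O$ defines cylindrical coordinates

$$x=y+t\,u_0+(R+\rho)(\cos\vartheta\,u_1+\sin\vartheta\,u_2)+z\,u_3 ,$$

with $t$ and $\vartheta$ fixed up to additive constants. Here $R$ is the radius of the helix given in A. Let $\Sigma_c$ be the cylinder $\rho=z=0$.

We parametrize curves by $\vartheta$, write $\partial$ or a prime for $d/d\vartheta$ at fixed $c$, and set $\beta=t'$. The functions $\beta,\rho,z$ and their derivatives are coordinates on pairs (jet of a curve, $c$) modulo $G$. The given helix is $\rho=z=0$, $\beta=\beta_0>R$. Throughout Sections 2 and 3 we work near this point, and a *cylindrical curve* is one with $\rho=z=0$ for some $c$ and with $\beta$ near $\beta_0$.

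A tangent vector to $\mathcal O$ is represented by a Killing field, with spatial translation $\mathbf a$, boost $\mathbf b$ and rotation $(\nu_1,\nu_2,0)$. From (1),

$$\Omega=M\sum_{i=1}^3 da_i\wedge db_i+s\,db_1\wedge db_2-s\,d\nu_1\wedge d\nu_2 .$$

Put $b=b_1+ib_2$, $\gamma=s/2M$ and $q=a_1+ia_2+i\gamma b$. This shift absorbs the middle term. The nonzero brackets are then

$$\{q_1,b_1\}=\{q_2,b_2\}=\{a_3,b_3\}=1/M,\qquad \{\nu_1,\nu_2\}=-1/s .$$

Along a curve on $\Sigma_c$ introduce the linear forms on $T_c\mathcal O$

$$A_1+iA_2=e^{-i\vartheta}(q+tb),\qquad B_1+iB_2=e^{-i\vartheta}b,$$
$$Z=a_3+tb_3,\qquad Y=b_3,\qquad \chi=R(\nu_1\sin\vartheta-\nu_2\cos\vartheta).$$

Together with $\chi'$ they form a basis. Their derivatives involve only $\beta$:

$$A_1'=A_2+\beta B_1,\quad A_2'=-A_1+\beta B_2,\quad B_1'=B_2,\quad B_2'=-B_1,$$
$$Z'=\beta Y,\qquad Y'=0,\qquad \chi''=-\chi.\tag{2}$$

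Their nonzero brackets are $\{A_i,B_j\}=\delta_{ij}/M$, $\{Z,Y\}=1/M$ and $\{\chi,\chi'\}=-R^2/s$.

The radial and axial components of the Killing field on $\Sigma_c$ are

$$\varphi_r=A_1+\gamma B_2,\qquad \varphi_z=Z+\chi .$$

For arbitrary functions $h$ and $f$, equation (2) gives

$$\{A_1+hB_2,\,(A_1+hB_2)'\}=\frac{\beta-2h}{M},\qquad \{fZ+\chi,\,(fZ+\chi)'\}=\frac{f^2\beta}{M}-\frac{R^2}{s}.$$

We therefore define

$$\psi_1=A_1+\tfrac12\beta B_2,\qquad \psi_2=R\sqrt{\frac{M}{s\beta}}\;Z+\chi ,\tag{3}$$

so that $\{\psi_i,\psi_i'\}=0$ for every function $\beta$. On the null helix of [1], where $\beta=R=s/M$, these forms coincide with $\varphi_r$ and $\varphi_z$.

We now connect the two pairs by an invertible operator. Consider the $\partial$-invariant spaces

$$\mathcal V_B=\langle B_1,B_2\rangle,\quad \mathcal V_\perp=\langle A_1,A_2,B_1,B_2\rangle,\quad \mathcal V_3=\langle Z,Y\rangle,\quad \mathcal V_\chi=\langle\chi,\chi'\rangle .$$

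Say that a form $\xi$ *generates* such a space, of dimension $d$, if $\xi,\xi',\dots,\xi^{(d-1)}$ is a basis of it. Each element of the space is then $P\xi$ for a unique differential operator $P$ of order less than $d$. The coefficients of $P$ are found by Cramer's rule, and they are analytic in $\beta$ and its derivatives when those of $\xi$ and of the element are.

Generation is an open condition, so it suffices to check it at constant $\beta$. There the minimal polynomials of $\partial$ on the four spaces are $\partial^2+1$, $(\partial^2+1)^2$, $\partial^2$ and $\partial^2+1$. A sum of generators of spaces with coprime minimal polynomials generates their direct sum. It follows that:

- $\varphi_r$ and $\psi_1$ each generate $\mathcal V_\perp$;
- $\varphi_z$ and $\psi_2$ each generate $\mathcal V_3\oplus\mathcal V_\chi$;
- $\varphi_r+Z$ and $\psi_1+Z$ each generate $\mathcal V_\perp\oplus\mathcal V_3$;
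- $(\partial^2+1)(\varphi_r+\chi)=2\beta B_2+\beta'B_1$ generates $\mathcal V_B$.

Consequently each step of the chain

$$\begin{pmatrix}\varphi_r\\ \varphi_z\end{pmatrix}\to
\begin{pmatrix}\varphi_r+Z\\ \varphi_z\end{pmatrix}\to
\begin{pmatrix}\varphi_r+Z\\ \varphi_r+\chi\end{pmatrix}\to
\begin{pmatrix}\psi_1+Z\\ \varphi_r+\chi\end{pmatrix}\to
\begin{pmatrix}\psi_1+Z\\ \psi_2\end{pmatrix}\to
\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}$$

adds to one entry a differential operator applied to the other. The third step uses the last item of the list, since $\psi_1-\varphi_r\in\mathcal V_B$. The product $E$ of these five triangular matrices satisfies

$$(\psi_1,\psi_2)^t=E\,(\varphi_r,\varphi_z)^t .\tag{4}$$

Both $E$ and $E^{-1}$ are matrices of differential operators, with coefficients analytic in finitely many derivatives of $\beta$.

We need one more consequence of (3). The eight forms $\psi_i^{(j)}$, $j\le3$, are a basis of $T_c^*\mathcal O$, and the blocks $i=1,2$ have zero mutual brackets. Differentiating $\{\psi_i,\psi_i'\}=0$ gives $\{\psi_i,\psi_i''\}=0$. Within its block, the Hamiltonian vector of $\psi_i$ thus spans the common kernel of $\psi_i,\psi_i',\psi_i''$. Hence there are nowhere vanishing functions $\lambda_i$ such that, for all tangent vectors $K$ and $K'$,

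$$\Omega(K,K')=\sum_i\lambda_i\,\psi_i(K)\,\psi_i'''(K')\quad\text{whenever}\quad\psi_i^{(j)}(K')=0\ \text{ for } i=1,2,\ j\le2 .\tag{5}$$

## 3. The classical model

For an arbitrary curve and a point $c\in\mathcal O$ put

$$(\Psi_1,\Psi_2)^t=E\,(\rho,z)^t .$$

Start from a curve on $\Sigma_c$. Displace it by a field $V$ with radial and axial components $V_\perp$, and displace $c$ by $K$. Since $\rho=z=0$, the variation of $E$ does not contribute, and (4) gives

$$\delta\Psi_i^{(j)}=\partial^j(EV_\perp)_i-\psi_i^{(j)}(K).\tag{6}$$

By the implicit function theorem, the eight equations

$$\Psi_i=\Psi_i'=\Psi_i''=\Psi_i'''=0,\qquad i=1,2,\tag{7}$$

determine $c=c[x]$ as an analytic function of a finite jet of $x$, near a jet of the helix. Uniqueness makes this function locally equivariant. Near the helix $G$ acts freely and properly on jets, because the Frenet frame exists. So $c[x]$ extends equivariantly to an invariant neighbourhood, which contains all jets of the helix. Uniqueness also shows that $c[x]=c$ for a cylindrical curve on $\Sigma_c$.

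Let $g[x]$ be the frame over $c[x]$ in which the current point of the curve has $t=\vartheta=0$. Our action is

$$\boxed{\,S[x]=\int g[x]^*\Theta=\int\big(M\,u_0\cdot dy-s\,u_2\cdot du_1\big)\,}\tag{8}$$

It is a geometrical action by construction. To find its extremals we use the following lemma, in which $D$ is the total derivative along the curve with respect to an invariant parameter.

**Lemma.** *Let $I$ be the ideal generated by differential invariants $\Delta_i$ and all their $D$-derivatives, and let $F_i\equiv\Delta_i \pmod{I^2}$. On a neighbourhood of the zero set of $I$ in a finite jet space, each $\Delta_i$ is a linear combination of the $F_k$ and their derivatives.*

*Proof.* Write $F_i-\Delta_i$ as a finite sum of multiples of products $D^a\Delta_k\,D^b\Delta_l$ with $a,b\le n$. After $j\le2n$ differentiations each product has total order at most $4n$, so one of its two factors has order at most $2n$. Therefore

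$$(D^jF_i)_{j\le2n}=(1+P)\,(D^j\Delta_i)_{j\le2n},$$

where the matrix $P$ has entries in $I$. The required neighbourhood is $\det(1+P)\ne0$. ∎

Normalize the invariant parameter $\tau$ so that $d\tau=d\vartheta$ at each point, with $\vartheta$ referred to $c[x]$ frozen at that point. For any invariant function $F$ of a jet and of $c$, evaluated at $c=c[x]$, we have

$$DF=F'+d_cF(Dc).\tag{9}$$

Vectors and their variations will always be expressed in the frame $g[x]$. Set $\Delta_i=\Psi_i^{(4)}$ at $c=c[x]$, and let $I$ be the corresponding ideal. Differentiating (7) gives

$$d_c\Psi_i^{(j)}(Dc)=-\delta_{j3}\,\Delta_i,\qquad j\le3 .\tag{10}$$

Thus the components of $Dc$ lie in $I$. By (9) and induction, all $\Psi_i^{(j)}$ lie in $I$. Since $E^{-1}$ is a differential operator, so do all $\rho^{(j)}$ and $z^{(j)}$.

Every invariant of the curve is a function of the coordinates $\beta^{(j)},\rho^{(j)},z^{(j)}$. By Taylor's formula, an invariant that vanishes on cylindrical curves therefore belongs to $I$. In other words, *an identity that holds along cylindrical curves holds for all curves modulo $I$.*

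Apply this to (6), with $V=\sum V_au_a$ and $V_\perp=(V_1,V_3)^t$. The variation of (7), together with (10), gives

$$\psi_i(\delta c)\equiv(EV_\perp)_i\pmod I,\qquad \psi_i^{(j)}(Dc)\equiv\delta_{j3}\Delta_i\pmod{I^2}.\tag{11}$$

Here $E$ is read as an operator in $D$, and the first congruence refers to the coefficients of $V$ and its derivatives.

Cartan's formula gives the exact variation of (8):

$$\delta S=\int\Omega(\delta c,Dc)\,d\tau+\big[\Theta(\delta g)\big].\tag{12}$$

By (5) and (11), the integrand equals $\sum_i\lambda_i\Delta_i\,(EV_\perp)_i$ modulo $I^2$. The Euler–Lagrange expressions $\mathcal E_a$, which multiply $V_a$, are therefore

$$\begin{pmatrix}\mathcal E_1\\ \mathcal E_3\end{pmatrix}\equiv E^\dagger\begin{pmatrix}\lambda_1\Delta_1\\ \lambda_2\Delta_2\end{pmatrix},\qquad \mathcal E_0\equiv\mathcal E_2\equiv0\pmod{I^2}.\tag{13}$$

The operator $E^\dagger$ has a differential inverse, the $\lambda_i$ do not vanish, and $I^2$ is stable under $D$. The lemma then shows that $\Delta_1$ and $\Delta_2$ are linear combinations of $\mathcal E_1$, $\mathcal E_3$ and their derivatives. *The Euler–Lagrange expressions generate exactly the ideal $I$.*

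Only finitely many identities were used, so they hold on a common neighbourhood in the space of jets of some finite order $\ell$. We take $\mathcal U$ to be the set where $\beta-\beta_0$, $\rho$, $z$ and their derivatives, as far as an $\ell$-jet determines them, are smaller than a sufficiently small $\epsilon$ in absolute value. They are computed with $c=c[x]$. All curves in $\mathcal U$ are timelike.

**Extremals.** On an extremal $\Delta=0$, so $c[x]$ is constant by (10). Then $\Psi$ vanishes along the whole curve for this fixed $c$, and $(\rho,z)^t=E^{-1}\Psi=0$. Conversely, a cylindrical curve has $Dc=0$ and is an extremal by (12). The extremals are thus exactly the curves on the cylinders $\Sigma_c$ with

$$|\beta-\beta_0|<\epsilon,\qquad|\beta^{(j)}|<\epsilon\quad(1\le j<\ell).\tag{14}$$

Within these bounds $\beta(\vartheta)$, $\vartheta\in\mathbb R$, is an arbitrary function.

**Charges.** Integrating the first term of (12) by parts produces only boundary terms in $I$. On extremals the full boundary term is therefore $\Theta(\delta g)$. The Noether charges are the point $c$ itself, and every $c\in\mathcal O$ occurs. This is condition 1. In particular $p^2=M^2$, and the squared Pauli–Lubanski vector is $-M^2s^2$, as consequences of the equations of motion.

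**Gauge symmetry.** A Jacobi field with $\delta c=0$ has $EV_\perp=0$ by (6), so it is tangent to $\Sigma_c$. Every field tangent to $\Sigma_c$ is a Jacobi field, and it remains one when multiplied by a cutoff function. This is condition 2.

The symmetry also holds off shell. Since $\mathcal E_0\in I^2$, it is a combination of $\mathcal E_1$, $\mathcal E_3$ and their derivatives with coefficients in $I$. This Noether identity gives a local invariance of $S$ that reduces on extremals to $\delta x=\varepsilon(\tau)\,p$, with $\varepsilon$ arbitrary. Together with reparametrizations it spans the tangent planes of $\Sigma_c$.

**Phase space.** The presymplectic form on the space of extremals is the differential of the boundary term, namely $c^*\Omega$. The fibres of $c$ are connected, because the conditions (14) are convex. The reduced phase space is therefore $(\mathcal O_{M,s},\Omega)$. This proves A.

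## 4. Models on null curves

In the pseudo-arclength $\sigma$, the Frenet equations of [1] are

$$x'=e_+,\quad e_+'=e_1,\quad e_1'=\kappa_1e_++e_-,\quad e_-'=\kappa_1e_1+\kappa_2e_2,\quad e_2'=\kappa_2e_+ ,$$

with $e_+\cdot e_-=1$ and $e_1^2=e_2^2=-1$. From now on $\partial$ and primes mean $d/d\sigma$, and dots mean $d/d\kappa_1$.

The null circular helices have $\kappa_2=0$ and constant $\kappa_1=-\omega^2/2$, with $\omega>0$. They turn with angular velocity $\omega$ about the unit timelike vector $u=(e_--\kappa_1e_+)/\omega$, and $u\cdot e_+=1/\omega$. We now put

$$\Delta=(\kappa_1',\kappa_2)^t,\qquad X=\partial^2+\omega^2,$$

and let $I$ be the ideal generated by $\Delta$ and its derivatives.

A variation that preserves the null condition has the form $V=a\,e_++v\,e_--v'e_1+w\,e_2$. The component $a$ is a reparametrization, and we choose $a=v''-\kappa_1v$. With $\mathcal J=\partial^3-2\kappa_1\partial-\kappa_1'$ this gives

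$$V'=2\varepsilon\,e_++\zeta\,e_2,\qquad 2\varepsilon=\mathcal Jv+\kappa_2w,\qquad \zeta=w'+\kappa_2v .$$

Varying the Frenet equations in turn, we find

$$\delta(d\sigma)=\varepsilon\,d\sigma,\qquad \delta e_+=\varepsilon e_++\zeta e_2,\qquad \delta e_1=(\varepsilon'+\kappa_2\zeta)e_++\zeta'e_2,$$
$$\delta\kappa_1=(\partial^2-2\kappa_1)\varepsilon+2\kappa_2\zeta'+\kappa_2'\zeta,\qquad \delta\kappa_2=\mathcal J\zeta-2\kappa_2\varepsilon .\tag{15}$$

At a helix this reduces to

$$\delta\Delta=\Gamma\,(v,w)^t,\qquad \Gamma=\partial^2\,\mathrm{diag}\big(\tfrac12X^2,\;X\big).\tag{16}$$

A geometrical action is $\int L\,d\sigma$, where $L$ is a function of the curvatures and their derivatives. Taylor expansion in $\Delta$ and integration by parts bring it, near the helices, to the form

$$L=F(\kappa_1)+H(\kappa_1)\kappa_2+\tfrac12\Delta^tC\Delta\pmod{I^3}.\tag{17}$$

Here $C$ is a formally self-adjoint matrix of polynomials in $\partial$, with coefficients depending on $\kappa_1$. The total derivatives we have dropped affect neither the equations nor the charges.

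By (15), $\delta S=\int(2f\varepsilon+k\zeta)\,d\sigma$ for certain invariants $f$ and $k$, up to boundary terms linear in $\varepsilon$, $\zeta$ and their derivatives. The Euler–Lagrange expressions are

$$\mathcal E_v=-\mathcal Jf+\kappa_2k,\qquad \mathcal E_w=\kappa_2f-k' .$$

They lie in $I$, so every helix is an extremal. Modulo $I^2$, the three terms of (17) contribute as follows.

- The first gives $2f=F+(\partial^2-2\kappa_1)\dot F$ and $k\equiv-\dot F\kappa_2'$.
- The second gives $2f\equiv h\kappa_2$ and $k\equiv-h\kappa_1'$, where $h=\dot HX-H$.
- The third adds elements of $I$ to $f$ and $k$. By (16), it adds $\Gamma C\Delta$ to $(\mathcal E_v,\mathcal E_w)^t$.

On a helix, therefore, $k=0$ and $f=f_0=\frac12(F+\omega^2\dot F)$. Collecting terms, we obtain $(\mathcal E_v,\mathcal E_w)^t\equiv N\Delta\pmod{I^2}$, where

$$N=\begin{pmatrix}n_1&-\tfrac12\partial Xh\\ \partial h&n_2\end{pmatrix}+\Gamma C,\qquad n_1=f_0+\tfrac12\dot FX-\tfrac12\ddot FX^2,\quad n_2=f_0+\dot F\partial^2 .\tag{18}$$

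Next we compute the charges of a helix. For a translation $\varepsilon=\zeta=0$, and the boundary term is

$$f_0(v''-2\kappa_1v)=f_0\,(e_--\kappa_1e_+)\cdot V .$$

Hence $p=Mu$ with $M=\omega f_0$. The charges are invariant under the screw motion of the helix, so the spin $s$ is the charge of the rotation about its axis. The screw motion itself acts as $V=e_+$, whose boundary term is $L=F$. Thus $F=M/\omega+\omega s$, and

$$M=\frac\omega2(F+\omega^2\dot F),\qquad s=\frac1{2\omega}(F-\omega^2\dot F).\tag{19}$$

Since $d/d\omega=-\omega\,d/d\kappa_1$, it follows that

$$\frac{dM}{d\omega}=-\omega^2\frac{ds}{d\omega}=\tfrac12F+\omega^2\dot F-\tfrac12\omega^4\ddot F .\tag{20}$$

Regard $\det N$ as a polynomial in $\partial$. Both $\Gamma$ and $N_{12}$ vanish at $\partial=0$ and at $X=0$, so $\det N=n_1n_2$ at these points. From (18)–(20),

$$\det N\big|_{\partial=0}=\frac M\omega\,\frac{dM}{d\omega},\qquad \det N\big|_{X=0}=Ms .\tag{21}$$

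These two values depend on neither $H$ nor $C$.

The Jacobi operator at the helix is the constant-coefficient matrix $N\Gamma$. If $Ms\ne0$, its determinant $\frac12\partial^4X^3\det N$ is a nonzero polynomial. The Jacobi fields $(v,w)$ are then exponential polynomials, and they form a space of dimension

$$10+\deg\det N .$$

No nonzero one has compact support. But translation along the axis is a Jacobi field with $v=1/\omega\neq0$ that preserves all charges. Condition 2 therefore fails.

If the dimension is ten, the two values in (21) coincide, so $dM/d\omega=\omega s$. When this holds on an interval, (20) integrates to

$$s=\frac\alpha\omega,\qquad M=m+\alpha\omega=m+\frac{\alpha^2}{s},\qquad F=2\alpha+\frac m\omega .\tag{22}$$

This proves B.

For the converse, take $F$ from (22), $H=0$ and $M>0$. We must choose $C$ so that $N$ is invertible. With $Q=X/\omega^2$,

$$n_1=\alpha+\frac m{2\omega}(1-Q)(2+3Q),\qquad n_2=\alpha+\frac m\omega Q .$$

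Set $\eta=mQ(1-Q)/4M$ and $\mu=\sqrt2/\omega$, and define

$$T=\begin{pmatrix}1+\eta&\eta\\ \eta^2&1-\eta+\eta^2\end{pmatrix}
\begin{pmatrix}1&-\mu Q^2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\Q^2/\mu&1\end{pmatrix}
\begin{pmatrix}1&-\mu Q^2\\0&1\end{pmatrix}.$$

Then $\det T=1$, and

$$T\big|_{Q=1}=\begin{pmatrix}0&-\mu\\1/\mu&0\end{pmatrix},\qquad
T=\begin{pmatrix}1+\frac{m}{4M}Q+O(Q^2)&O(Q)\\O(Q^2)&1+O(Q)\end{pmatrix}.$$

Consider the symmetric matrix $\mathcal H=T^t\,\mathrm{diag}(M/\omega,\alpha)\,\Gamma\,T$. Its entries are

$$\mathcal H_{ij}=\partial^2\Big(\frac M{2\omega}X^2T_{1i}T_{1j}+\alpha X\,T_{2i}T_{2j}\Big).$$

Compare the bracket with $\mathrm{diag}(\frac12n_1X^2,\,n_2X)$. At $Q=1$, that is at $\partial^2=0$, both equal $\mathrm{diag}(\frac12\alpha\omega^4,M\omega)$. At $Q=0$ their $11$, $12$ and $22$ entries agree modulo $Q^4$, $Q^3$ and $Q^2$ respectively. Hence

$$C=\Gamma^{-1}\big(\mathcal H-\mathrm{diag}(n_1,n_2)\,\Gamma\big)\Gamma^{-1}$$

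is a symmetric matrix of polynomials in $\partial^2$. The action

$$S=\int\Big(2\alpha+\frac{m}{\sqrt{-2\kappa_1}}+\tfrac12\Delta^tC\Delta\Big)d\sigma\tag{23}$$

has $N=\mathcal H\Gamma^{-1}$, whose determinant $\alpha M/\omega$ is nonzero and independent of $\partial$.

Thus $N^{-1}$ is a differential operator, and $N^{-1}(\mathcal E_v,\mathcal E_w)^t\equiv\Delta\pmod{I^2}$. By the lemma, on a neighbourhood of the helices with $M>0$ the equations of motion are exactly $\kappa_1'=\kappa_2=0$. The charges are given by (22). This proves C.

## 5. The quantum theory

We quantize the reduced phase space, using a standard result [17] that is also worked out in spinor variables in [1]. The orbit $\mathcal O_{M,s}$ is quantizable precisely when $2s$ is an integer. Its Hilbert space then consists of the positive-frequency solutions of

$$(\Box+M^2)\,\phi_{A_1\dots A_{2s}}=0,$$

with $\phi$ totally symmetric in its spinor indices. This space carries the irreducible unitary representation of mass $M$ and spin $s$.

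By A, this is the entire Hilbert space of the action (8). The mass is a free parameter, independent of the spin. There are no tachyonic, massless or additional massive states to discard. For $s=\frac12$ the equation is equivalent to the Dirac equation, so a free Dirac particle is obtained from an action for a timelike worldline alone.

For the null models (23), the helices of a given frequency form a circle bundle over $\mathcal O_{M,|s|}$, and reduction at fixed mass proceeds as in [1]. The quantizable orbits have spin $j\in\{\frac12,1,\frac32,\dots\}$ and positive mass

$$M_j=m+\frac{\alpha^2}{j}\quad(\alpha>0),\qquad\qquad M_j=m-\frac{\alpha^2}{j}\quad(\alpha<0).$$

For $m>0$ the first series has a mass gap, and the second increases with the spin. The spectrum $M_j=\alpha^2/j$ of the pseudo-arclength has neither property. By B, these series exhaust the spectra of null models with ten Jacobi fields at each helix.

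Null Lagrangians that are singular on all circular helices are not covered by B. The coupling of (8) to external fields also remains open.

## References

1. A. Nersessian and E. Ramos, *Massive spinning particles and the geometry of null curves*, hep-th/9807143.
2. M. S. Plyushchay, Mod. Phys. Lett. A **4** (1989) 837.
3. E. Ramos and J. Roca, *On the W-geometrical origins of massless field equations and gauge invariance*, hep-th/9601035.
4. A. Nersessian, *Massless particles and the geometry of curves. Classical picture*, hep-th/9911020.
5. A. Ferrández, A. Giménez and P. Lucas, *Relativistic particles and the geometry of 4-D null curves*, J. Geom. Phys. **57** (2007) 2124.
6. R. Capovilla, J. Guven and E. Rojas, *Null Frenet–Serret dynamics*, math-ph/0702042.
7. B. Azad, F. Loran and A. Nersessian, *Geometrical particle models on null curves in (2+1) dimensions: Hamiltonian formulation and integrability*, arXiv:2612.39563.
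8. S. M. Kuzenko, S. L. Lyakhovich and A. Yu. Segal, Int. J. Mod. Phys. A **10** (1995) 1529.
9. D. S. Kaparulin and S. L. Lyakhovich, *World sheets of spinning particles*, arXiv:1708.04461.
10. D. S. Kaparulin, S. L. Lyakhovich and I. A. Retuntsev, *Geometrical model of massive spinning particle in four-dimensional Minkowski space*, arXiv:1907.03066.
11. D. S. Kaparulin, S. L. Lyakhovich and I. A. Retuntsev, *Variational principle for cylindrical curves and dynamics of spinning particles in d = 3 Minkowski space*, arXiv:1907.03065.
12. J.-M. Souriau, *Structure des systèmes dynamiques*, Dunod, 1970.
13. I. Khavkine, *Presymplectic current and the inverse problem of the calculus of variations*, arXiv:1210.0802.
14. B. Doubrov and I. Zelenko, *Equivalence of variational problems of higher order*, arXiv:1004.1730.
15. J. Milnor, *Introduction to Algebraic K-Theory*, Princeton University Press, 1971.
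16. J. F. Ritt, *Differential Algebra*, American Mathematical Society, 1950.
17. N. M. J. Woodhouse, *Geometric Quantization*, 2nd ed., Oxford University Press, 1992.
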